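\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{st}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}{Corollary}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\sixj}{\mathrm{sixj}}
\newcommand{\Tet}{\mathrm{Tet}}
\newcommand{\Reg}{\mathcal{R}}

\title{A Short Proof of the Volume Conjecture\\ for Augmented Knotted Trivalent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of van der Veen's theorem that knotted trivalent graphs with enough augmentation rings satisfy the $\mathrm{so}(3)$ volume conjecture. A local identity replaces the analysis of the state sum, and it shows that two rings at each unzip are always enough.
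\end{abstract}

\section{Introduction}
\label{sec.Introduction}

Kashaev \cite{Kashaev} and Murakami and Murakami \cite{MM} predicted that the volume of a knot complement can be read off from the growth of the normalized colored Jones invariants $J_N$. We use the skein variable $A$ and write $\zeta=e^{\pi i/2N}$ throughout.

\begin{conj}[Volume conjecture]
\label{conj.Vol}
Every knot $K$ satisfies
$$\lim_{N\to\infty}\frac{2\pi}{N}\log|J_N(K)(\zeta)|=\Vol(K),$$
where $\Vol(K)$ is the total volume of the hyperbolic pieces of its complement.
\end{conj}

\noindent Van der Veen \cite{vdV} extended both sides of this equation to knotted trivalent graphs (KTGs), a class of embedded ribbon graphs that contains the framed links. His definitions are recalled in sections \ref{sec.KTGs}, \ref{sub.Skein} and \ref{sub.Volume}. Since the invariant may vanish for all even $N$, he modified the conjecture as follows.

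\begin{conj}[$\mathrm{so}(3)$ volume conjecture]
\label{conj.So3}
The formula of Conjecture \ref{conj.Vol} holds for every KTG if the limit is taken over odd $N$.
\end{conj}

\noindent He proved this for a family of graphs built from the planar tetrahedron by local moves.

\begin{df}
There are four KTG moves. The triangle move expands a vertex into a triangle. The two half twist moves put a positive or a negative half twist on an edge. The unzip splits an edge between two distinct vertices lengthwise, so that these vertices disappear. An $m$--unzip is an unzip together with $m$ parallel rings around the two new strands, see figure \ref{fig.Moves}.
\end{df}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.75]
\draw (0,0)--(0,1.2) (0,0)--(-1,-0.8) (0,0)--(1,-0.8);
\draw[->,thin] (1.3,0)--(2.1,0);
\begin{scope}[xshift=3.4cm]
\draw (0,0.5)--(-0.45,-0.36)--(0.45,-0.36)--cycle;
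\draw (0,0.5)--(0,1.2) (-0.45,-0.36)--(-1,-0.8) (0.45,-0.36)--(1,-0.8);
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw (-0.4,-1.2)--(0,-0.6)--(0.4,-1.2) (-0.4,1.2)--(0,0.6)--(0.4,1.2) (0,-0.6)--(0,0.6);
\node at (0.3,0) {$e$};
\node at (-0.4,-0.55) {$v$};
\node at (-0.4,0.55) {$w$};
\draw[->,thin] (1,0)--(1.8,0);
\end{scope}
\begin{scope}[xshift=10.8cm]
\foreach \y in {-0.4,0.4} {\draw (0.9,\y) arc (0:180:0.9 and 0.22);}
\foreach \x in {-0.4,0.4} {\draw[white,line width=4pt] (\x,-1.2)--(\x,1.2); \draw (\x,-1.2)--(\x,1.2);}
\foreach \y in {-0.4,0.4} {\draw[white,line width=4pt] (-0.6,\y-0.17)--(-0.2,\y-0.21) (0.6,\y-0.17)--(0.2,\y-0.21); \draw (-0.9,\y) arc (180:360:0.9 and 0.22);}
\end{scope}
\end{tikzpicture}
\caption{The triangle move and the $2$--unzip.}
\label{fig.Moves}
\end{figure}

\begin{df}
Let $S$ be a sequence of KTG moves starting at the standard tetrahedron. Carry out $S$ with an $m$--unzip in place of each unzip, where $m\geq n$ may vary from one unzip to the next. The result is called an $n$--augmented KTG corresponding to $S$. If $m=1$ every time, it is the singly augmented KTG $\Gamma'_S$.
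\end{df}

\noindent The main theorem of \cite{vdV} says that for each $S$ there is an $n$ such that all $n$--augmented KTGs corresponding to $S$ have the three properties below. We prove it with $n=2$ for every $S$. Put
$$\phi_N=(-1)^{\frac{N-1}{2}}e^{\frac{N^2-1}{4N}\pi i}\qquad\text{and, for odd $N$,}\qquad \sixj_N=\sum_{j=0}^{(N-1)/2}\qbinom{(N-1)/2}{j}^4(\zeta).$$

\begin{st}[Main Theorem]
\label{st.Main}
Let $S$ be a sequence of KTG moves with $t$ triangle moves and $\theta$ half twists, the latter counted with sign. Let $\Gamma$ be a $2$--augmented KTG corresponding to $S$, with $r$ rings in all.
\begin{enumerate}
\item[1)] $J_N(\Gamma)(\zeta)=\phi_N^{\theta}N^r\sixj_N^{t+1}$ for odd $N$, and $J_N(\Gamma)(\zeta)=0$ for even $N$.
\item[2)] The outside of $\Gamma'_S$ is hyperbolic with geodesic boundary, and is an explicit gluing of $2t+2$ regular ideal octahedra. The JSJ--pieces of the outside of $\Gamma$ are this manifold and one Seifert fibered piece for each $m$--unzip with $m\geq2$. In particular $\Vol(\Gamma)=\Vol(\Gamma'_S)$.
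\item[3)] The $\mathrm{so}(3)$ volume conjecture holds for $\Gamma$, and the original one fails.
\end{enumerate}
\end{st}

\noindent Part 3) follows from the other two. Let $v_8$ be the volume of the regular ideal octahedron. Then $\frac{2\pi}{N}\log\sixj_N\to2v_8$, a result of Costantino \cite{Costantino} that we reprove in Lemma \ref{lem.Growth}. By part 1) the limit over odd $N$ is therefore $(2t+2)v_8$, which is $\Vol(\Gamma)$ by part 2). The zeros at even $N$ rule out convergence over all $N$.

Every KTG can be produced by KTG moves \cite{DThurston,vdV}. This fact is not used in the proof of Theorem \ref{st.Main}, but combined with it gives the following.

\begin{cor}
Every KTG satisfies the $\mathrm{so}(3)$ volume conjecture after adding two rings for each unzip in any sequence of moves that produces it.
\end{cor}

\noindent The idea of using rings to select one term of a fusion sum is van der Veen's. He expands the whole invariant as a multiple sum of products of six-j symbols, bounds the number of poles of a summand, and takes $n$ above that bound. He then excludes the summands labeled by higher multiples of $N$. We do not form this sum. Instead we show by Lagrange interpolation that a fusion idempotent has at most a simple pole at $\zeta$. Two rings then undo an unzip, whatever the rest of the graph looks like, and each move simply multiplies the invariant by a number. Related facts are known in representation theory: see Goodman and Wenzl \cite{GW} for idempotents at roots of unity, and Costantino, Geer and Patureau-Mirand \cite[Lemma 6.6]{CGP} for the action of a ring on projective modules. We use neither. We have not found the bound $n=2$ in the literature.

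For part 2), the proof in \cite{vdV} follows the faces and edges of truncated octahedra through the moves, with an extra regluing for twisted edges. We keep the octahedra in pairs and record only which boundary spheres are glued. The tools for this are known. The pairs are the blocks of Costantino and Thurston \cite{CT}, and gluing along thrice-punctured spheres goes back to Adams \cite{Adams}. For the closely related fully augmented links see Agol and Thurston \cite{AT}, and for their description by blocks see Wong and Yang \cite{WY} and Ibarra, McQuire and Purcell \cite{IMP}.

Section \ref{sec.KTGs} puts the moves in a standard form. Part 1) is proved in section \ref{sec.Jones} and part 2) in section \ref{sec.Geometry}. Section \ref{sec.Conclusion} sums up and shows that $n=2$ cannot be lowered.

\section{Knotted Trivalent Graphs}
\label{sec.KTGs}

\begin{df}
A KTG is a trivalent graph in $\mathbb{S}^3$, thickened to a surface by a disk at each vertex and a band along each edge, and taken up to isotopy. Loops, multiple edges and circles without vertices are allowed, and the surface need not be orientable.
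\end{df}

\noindent In a diagram the surface lies parallel to the plane, except at marked half twists. The standard tetrahedron is the complete graph on four vertices, thickened inside the plane.

\subsection{KTG moves}
\label{sub.Moves}

Let $e$ be an edge with distinct ends $v,w$. The band of $e$ and the disks of $v$ and $w$ together form a disk, which can be flattened by an isotopy, however twisted $e$ is. So there is a cylinder $Z=D^2\times[0,1]$ around $e$ that meets the KTG in the flat tree of figure \ref{fig.Moves}, with two legs ending on each lid. The $m$--unzip replaces this tree by two flat vertical bands and $m$ horizontal zero-framed rings around both. This one model covers twisted and untwisted edges alike.

The $m$ rings are parallel copies of the ring of a $1$--unzip, inside a thin solid torus. The later moves of $S$ take place near the rest of the graph and avoid this solid torus.

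\section{The colored Jones invariant of a KTG}
\label{sec.Jones}

Fix $N\geq2$; for $N=1$ all invariants equal $1$ and part 1) is trivial.

\subsection{Skein theory}
\label{sub.Skein}

We use the Kauffman bracket over $\mathbb{C}(A^{1/2})$. Write $[k]=\frac{A^{2k}-A^{-2k}}{A^2-A^{-2}}$, and form factorials and binomial coefficients from these as usual. An edge of color $k$ stands for $k-1$ parallel strands carrying the Jones--Wenzl idempotent $f_{k-1}$, and at a vertex the strands are joined without crossings. The unknot of color $k$ has bracket $\langle k\rangle=(-1)^{k-1}[k]$.

A half twist in a single strand counts as $(-A^3)^{\pm1/2}$. A half twist in an edge of color $N$ consists of $N-1$ of these and $\binom{N-1}{2}$ crossings, each of which the idempotent absorbs as $A^{\pm1}$. It therefore counts as $\mu^{\pm1}$, where
$$\mu=(-1)^{\frac{N-1}{2}}A^{\frac{N^2-1}{2}},\qquad \mu(\zeta)=\phi_N.$$

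\begin{df}
Let $\langle\Gamma\rangle_N$ be the bracket of a diagram of $\Gamma$ with all edges colored $N$. If $N$ is even and $\Gamma$ has a vertex, the strands cannot be joined and $\langle\Gamma\rangle_N=0$. If $\Gamma$ has $s$ split components, then $J_N(\Gamma)=\langle\Gamma\rangle_N/\langle N\rangle^s$.
\end{df}

\noindent Isotopy invariance comes from that of the Kauffman bracket and from the formula for twisting a vertex \cite[Theorem 3]{MV}. We need four more standard formulas, found in \cite{KL,Lickorish,MV}. The first two hold in the algebra of skeins in a box with two edges of color $N$ at the top and two at the bottom.

\medskip
\noindent\emph{Fusion.} Let $I=\{1,3,\dots,2N-1\}$. For $k\in I$ let $X_k$ be the tree of figure \ref{fig.Moves} with middle edge of color $k$, and let $\langle N,N,k\rangle$ be the bracket of the theta graph with these three colors. The identity of the algebra is
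\begin{equation}
\label{eq.Fusion}
1=\sum_{k\in I}p_k,\qquad p_k=\frac{\langle k\rangle}{\langle N,N,k\rangle}X_k.
\end{equation}

\noindent\emph{Rings.} Let $R_M$ be the identity encircled by a ring of color $M$. In $R_Mp_k$ the ring slides onto the middle edge, and
\begin{equation}
\label{eq.Ring}
R_M\,p_k=(-1)^{M-1}\frac{[Mk]}{[k]}\,p_k.
\end{equation}

\noindent\emph{Triangles.} For odd $N=2h+1$ let $\Theta=\langle N,N,N\rangle$, and let $\Tet$ be the bracket of the standard tetrahedron colored $N$. A triangle move multiplies $\langle\Gamma\rangle_N$ by $\Tet/\Theta$.

\medskip
\noindent\emph{Evaluations.} With the same notation,
\begin{equation}
\label{eq.Values}
\Theta=(-1)^h\frac{[3h+1]!\,[h]!^3}{[2h]!^3},\qquad
\Tet=\frac{[h]!^{12}}{[2h]!^6}\sum_{j=0}^h\frac{(-1)^{h+j}[3h+j+1]!}{[j]!^4\,[h-j]!^3}.
\end{equation}

\medskip
Let $\Reg\subset\mathbb{C}(A^{1/2})$ be the ring of functions with no pole at $A^{1/2}=e^{\pi i/4N}$. For $k\neq0$ the function $[k]$ has a simple zero at $\zeta$ if $N$ divides $k$, and is a unit of $\Reg$ otherwise. So the functions in $\Reg$ that vanish at $\zeta$ form the ideal $[N]\Reg$.

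Call a skein \emph{regular} if it is an $\Reg$--linear combination of crossingless diagrams. Crossings and half twists are regular. So is $f=f_{N-1}$, because Wenzl's recursion for it divides only by $[1],\dots,[N-1]$. Anything assembled from regular skeins is regular.

\begin{lem}
\label{lem.Close}
A closed skein assembled from $f$ and other regular pieces has its bracket in $[N]\Reg$.
\end{lem}

\begin{proof}
On the $2$--sphere, the skein is the closure of $fx$ for a regular element $x$ of the Temperley--Lieb algebra on $N-1$ strands. Since $f$ kills every basis diagram except the identity, $fx=af$, where $a\in\Reg$ is the coefficient of the identity in $x$. The bracket is $a\langle N\rangle$.
\end{proof}

\noindent In particular every nonempty KTG has a well defined value
$$\kappa_N(\Gamma)=\frac{\langle\Gamma\rangle_N}{\langle N\rangle}(\zeta)\in\mathbb{C}.$$
If $\Gamma$ is not split, this is $J_N(\Gamma)(\zeta)$. If $\Gamma$ is split it is $0$, as the bracket is multiplicative under distant union.

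\subsection{Asymptotics and augmentation}

The next lemma is the key step. Let $\lambda_k=(-1)^{N-1}[Nk]/[k]$ be the eigenvalue of $R_N$ in (\ref{eq.Ring}).

\begin{lem}
\label{lem.TwoRings}
For $m\geq2$ there is a regular skein $x$ such that
$$R_N^m=\begin{cases}\lambda_N^m\,p_N+[N]\,x&\text{if $N$ is odd,}\\ [N]\,x&\text{if $N$ is even.}\end{cases}$$
\end{lem}

\begin{proof}
The skein $R_2$ is regular and acts on $p_k$ by $c_k=-A^{2k}-A^{-2k}$. Multiplying (\ref{eq.Fusion}) by $\prod_{l\neq k}(R_2-c_l)$, with $l$ running over $I$, gives
$$p_k=\prod_{l\neq k}\frac{R_2-c_l}{c_k-c_l},\qquad\text{where}\quad c_k-c_l=-(A^2-A^{-2})^2\Big[\frac{k+l}{2}\Big]\Big[\frac{k-l}{2}\Big].$$
Here $0<|k-l|/2<N$ and $0<(k+l)/2<2N$. So only the denominator with $l=2N-k$ can vanish at $\zeta$, and its zero is simple. Hence $[N]p_k$ is regular.

Now $R_N^m=\sum_{k\in I}\lambda_k^mp_k$. If $k\neq N$, then $[k]$ is a unit and $\lambda_k\in[N]\Reg$, so $\lambda_k^mp_k$ is $[N]^{m-1}$ times a regular skein. The index $k=N$ lies in $I$ exactly when $N$ is odd.
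\end{proof}

\noindent The remaining constants are computed directly, as in \cite{vdV}.

\begin{lem}
\label{lem.Values}
For odd $N=2h+1$, the values of $\lambda_N$, $\Theta/\langle N\rangle$ and $\Tet/\langle N\rangle$ at $\zeta$ are $N$, $1$ and $\sixj_N$.
\end{lem}

\begin{proof}
The function $\lambda_N=[N^2]/[N]$ is a sum of $N$ even powers of $A^{2N}$, and $\zeta^{2N}=-1$. Next, $\langle N\rangle=[N]$, and at $\zeta$ we have $[N-a]=[a]=-[N+a]$. So for $0\leq a\leq2h$ the following hold at $\zeta$:
$$[a]!\,[2h-a]!=[2h]!=[h]!^2,\qquad \frac{[N+a]!}{[N]}=(-1)^a[2h]!\,[a]!.$$
Substituting into (\ref{eq.Values}), with $a=h$ and $a=h+j$ respectively, we get
$$\frac{\Theta}{[N]}=\frac{[h]!^4}{[2h]!^2}=1,\qquad
\frac{\Tet}{[N]}=\sum_{j=0}^h\frac{[2h]!\,[h+j]!}{[j]!^4[h-j]!^3}=\sum_{j=0}^h\frac{[h]!^4}{[j]!^4[h-j]!^4}.\qedhere$$
\end{proof}

\begin{prop}
\label{prop.Unzip}
Let $\Gamma^+$ arise from any KTG $\Gamma$ by an $m$--unzip with $m\geq2$. Then $\kappa_N(\Gamma^+)=N^m\kappa_N(\Gamma)$ for odd $N$, and $\kappa_N(\Gamma^+)=0$ for even $N$.
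\end{prop}

\begin{proof}
If $N$ is even and $\Gamma^+$ has a vertex there is nothing to prove. Otherwise the part of the diagram outside the cylinder $Z$ is a regular skein, with a copy of $f$ on each of its four legs. Filling $Z$ with $R_N^m$ gives $\langle\Gamma^+\rangle_N$, and for odd $N$ filling it with $X_N$ gives $\langle\Gamma\rangle_N$. Filling it with the error term $[N]x$ of Lemma \ref{lem.TwoRings} gives an element of $[N]^2\Reg$, by Lemma \ref{lem.Close}. Thus, modulo $[N]^2\Reg$,
$$\langle\Gamma^+\rangle_N\equiv\lambda_N^m\frac{\langle N\rangle}{\Theta}\langle\Gamma\rangle_N\quad(N\text{ odd}),\qquad\langle\Gamma^+\rangle_N\equiv0\quad(N\text{ even}).$$
Divide by $\langle N\rangle$, evaluate at $\zeta$ and apply Lemma \ref{lem.Values}.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{st.Main}]
Let $N$ be odd. By Lemma \ref{lem.Values}, $\kappa_N$ of the tetrahedron is $\sixj_N$, and a triangle move multiplies $\kappa_N$ by $\sixj_N$. A half twist multiplies it by $\phi_N^{\pm1}$, and an $m$--unzip by $N^m$. Hence $\kappa_N(\Gamma)=\phi_N^\theta N^r\sixj_N^{t+1}$.

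Let $N$ be even. Then $\kappa_N$ is zero for the tetrahedron and after any triangle move, because there are vertices. It is zero after an $m$--unzip by Proposition \ref{prop.Unzip}, and half twists keep it zero. Hence $\kappa_N(\Gamma)=0$.

Finally $\sixj_3=2$, so $\kappa_3(\Gamma)\neq0$ and $\Gamma$ is not split. Therefore $J_N(\Gamma)(\zeta)=\kappa_N(\Gamma)$ for all $N$.
\end{proof}

\noindent It remains to find the growth rate used in the introduction. Let $\Lambda(y)=-\int_0^y\log|2\sin u|\,du$. Recall that $\Lambda(\pi/2)=0$ and $v_8=8\Lambda(\pi/4)$, see \cite[Chapter 7]{Thurston}.

\begin{lem}[Costantino \cite{Costantino}]
\label{lem.Growth}
$\frac{2\pi}{N}\log\sixj_N\to2v_8$ as $N=2h+1\to\infty$.
\end{lem}

\begin{proof}
At $\zeta$ the numbers $[j]=\sin(\pi j/N)/\sin(\pi/N)$ are positive and increasing for $1\leq j\leq h$. So the binomial coefficients $\qbinom{h}{j}$ are positive, and the largest one, $b$, occurs at $j=\lfloor h/2\rfloor$. Thus $b^4\leq\sixj_N\leq Nb^4$. In $b$ we may replace every factor $[j]$ by $2\sin(\pi j/N)$. If $\pi a/N\to y\leq\pi/2$, the Riemann sums $\frac{\pi}{N}\sum_{j=1}^a\log(2\sin(\pi j/N))$ of a monotone integrable function tend to $-\Lambda(y)$. Hence $\frac{\pi}{N}\log b\to2\Lambda(\pi/4)-\Lambda(\pi/2)=v_8/4$.
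\end{proof}

\section{The geometry of the complement of an augmented KTG}
\label{sec.Geometry}

\subsection{The volume of a KTG}
\label{sub.Volume}

Build a neighborhood of $\Gamma$ from a ball at each vertex, a tube along each edge and a solid torus around each circle. The boundary of the exterior of $\Gamma$ then consists of a pair of pants for each vertex, an annulus for each edge and a torus for each circle.

\begin{df}
The outside $O_\Gamma$ is the exterior with these closed annuli and tori deleted. Its boundary has a thrice-punctured sphere $\Sigma_v$ for each vertex $v$, and its boundary pattern is a circle around each puncture. It is hyperbolic with geodesic boundary if it has a complete hyperbolic metric of finite volume, with totally geodesic boundary, whose cusps are the deleted annuli and tori.
\end{df}

\noindent In such a metric the pattern circles go around the annular cusps. The volume is an invariant, by Mostow--Prasad rigidity for the double.

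A torus, or a proper annulus missing the pattern, is essential if it is incompressible and not parallel into the boundary of the exterior. A manifold with no essential torus or annulus is simple. We use the JSJ theorem in the following form \cite{JS,Johannson,Matveev}. If $O_\Gamma$ is irreducible with incompressible boundary, then up to isotopy there is a unique minimal system of disjoint essential tori and annuli that cuts it into simple pieces, Seifert pieces and $I$--bundles. By definition $\Vol(\Gamma)$ is the total volume of those pieces that are hyperbolic with geodesic boundary.

We also need three standard facts.
\begin{enumerate}
\item[(a)] A homeomorphism between complete finite area hyperbolic thrice-punctured spheres is isotopic to an isometry. Each such sphere is the double of an ideal triangle, and isometries respect this decomposition \cite{Adams,Thurston}.
\item[(b)] A finite volume hyperbolic manifold with geodesic boundary is irreducible and simple, and is neither Seifert fibered nor an $I$--bundle. Its boundary and its cusp tori are incompressible \cite{Bonahon}.
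\item[(c)] Cutting a Seifert manifold with boundary, or an $I$--bundle, along incompressible tori yields only Seifert manifolds and $I$--bundles \cite{Jaco}.
\end{enumerate}

\subsection{The geometry of augmented KTGs}

Color the faces of a regular ideal octahedron white and blue in checkerboard fashion, and let $B$ be its double along the white faces. All dihedral angles of the octahedron are $\pi/2$, so the boundary of $B$ is totally geodesic. It consists of four thrice-punctured spheres, each made of two blue faces.

\begin{lem}
\label{lem.Moves}
The outside of the standard tetrahedron is $B$. The moves change the outside of any KTG as follows.
\begin{enumerate}
\item A half twist leaves it unchanged.
\item A triangle move at $v$ glues one boundary component of a new copy of $B$ to $\Sigma_v$.
\item A $1$--unzip of an edge from $v$ to $w$ glues $\Sigma_v$ to $\Sigma_w$.
\end{enumerate}
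\end{lem}

\begin{proof}
The $2$--sphere containing the tetrahedral graph cuts its outside into two mirror images. Each is a solid tetrahedron with truncated vertices and deleted edges. This is an ideal octahedron: the six deleted edges are its ideal vertices, the four original faces are white and the four truncation faces are blue. So the outside is $B$.

Statement 1 holds because the outside does not depend on the framing.

For statement 2, make the move inside the ball at $v$. This ball then contains a triangle with three legs. That is exactly what remains of the tetrahedral graph in $\mathbb{S}^3$ when the ball at one vertex is removed. So the part added to the outside is a copy of $B$.

For statement 3, take the cylinder $Z$ of section \ref{sub.Moves} to be the union of the tube along the edge and the balls at $v$ and $w$. Its side $\partial D^2\times[0,1]$ is the deleted annulus, and its lids, punctured by the four legs, are $\Sigma_v$ and $\Sigma_w$. After the move, place the ring on the core of the side. Up to homeomorphism, deleting a solid torus around the ring is the same as deleting the side. So the new outside is the old one together with what is left of $Z$ after deleting its side and two vertical tubes. This is a thrice-punctured sphere times $[0,1]$, attached along $\Sigma_v$ and $\Sigma_w$.
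\end{proof}

\begin{proof}[Proof of part 2) of Theorem \ref{st.Main}]
By Lemma \ref{lem.Moves}, the outside $H$ of $\Gamma'_S$ consists of $t+1$ copies of $B$ with some boundary components glued in pairs. By (a) we may take the gluing maps to be isometries that send blue faces to blue faces. They are explicit, since each one reverses the boundary orientation and is then determined by the matching of the punctures in Lemma \ref{lem.Moves}.

Gluing geodesic boundaries by isometries gives a hyperbolic metric with geodesic boundary. To see that it is complete, choose small horospheres at the vertices of the octahedron, invariant under all its symmetries. Every face pairing matches these up, so they form compact cross-sections of the cusps. Thus $H$ is hyperbolic with geodesic boundary and is glued from $2t+2$ regular ideal octahedra.

Now suppose that the $i$--th unzip of $\Gamma$ has $m_i\geq2$ rings. Let $T_i$ be the boundary of the thin solid torus that contains them. The tori $T_i$ cut $O_\Gamma$ into a copy of $H$, truncated at the cusps of the rings, and the Seifert manifolds
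$$Y_i=(\text{disk with $m_i$ holes})\times\mathbb{S}^1.$$
We check that they form the JSJ system. Each $T_i$ is incompressible in $H$ by (b), and in $Y_i$ because $m_i\geq2$. It is not boundary parallel, since neither side is a product of a torus and an interval. All pieces are irreducible and $\partial H$ is incompressible in $H$. By the usual innermost disk argument, $O_\Gamma$ is then irreducible with incompressible boundary. The piece $H$ is simple and the $Y_i$ are Seifert.

For minimality, omit some of the $T_i$ and consider the piece that contains $H$. It contains an essential torus, so it is not simple. If it were a Seifert manifold or an $I$--bundle, then by (c) $H$ would be one too, contrary to (b). So the $T_i$ are the JSJ system, and
$$\Vol(\Gamma)=\Vol(\Gamma'_S)=(2t+2)v_8.\qedhere$$
\end{proof}

\section{Conclusion}
\label{sec.Conclusion}

Both sides of the conjecture have been computed one move at a time. For odd $N$, the tetrahedron and each triangle move contribute a factor $\sixj_N$ to the invariant and a block of volume $2v_8$ to the outside. Half twists and $m$--unzips with $m\geq2$ contribute the factors $\phi_N^{\pm1}$ and $N^m$, which do not affect the growth rate, and they add no volume.

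The second ring is needed in part 1). Take $N=2$ and let $E$ be the cup-cap diagram on two strands. Then $p_1=E/\langle2\rangle$ and $p_3=1-p_1$, so
$$R_2=-(A^6+A^{-6})\cdot1+(2-A^4-A^{-4})E,$$
which is $4E$ at $\zeta=e^{\pi i/4}$. Apply $1$--unzips to two opposite edges of the tetrahedron; this gives the Borromean rings. Putting $E$ in both cylinders leaves a single circle, so $J_2(\zeta)=16$ rather than $0$. Hence $n=2$ is the least value for which Theorem \ref{st.Main} holds for all $S$. Our argument does not decide whether all singly augmented KTGs satisfy the $\mathrm{so}(3)$ volume conjecture.

\end{document}
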